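\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Tight Bounds and a Sharp Threshold for Sketching Cuts\\ in Directed Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Putterman, and Sudan proved that a data structure storing all cuts of an $n$-vertex directed hypergraph to within $(1\pm\eps)$ needs $n^{3-o(1)}$ bits, for some $\eps=2^{-O(\sqrt{\log n})}$. We determine this space complexity up to a constant factor, and we find exactly which constant errors force cubic space. Our results are as follows:
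\begin{enumerate}
\item For $1/\mathrm{poly}(n)\le\eps\le 1/3-\Omega(1)$, the optimal sketch has $\Theta(n^3/\eps^2)$ bits. For hyperedges of size at most $r$ it has $\Theta(n^2r\log(2n/r)/\eps^2)$ bits, once $r$ exceeds a necessary constant.
\item The constant $1/3$ is sharp: for every $\eps\ge 1/3$ there are sketches with $o(n^3)$ bits. Sparsifiers need $\Omega(n^3)$ bits for all $\eps<1$, so for fixed $\eps$ they are optimal sketches if and only if $\eps<1/3$.
\item For $\eps\to0$, the space is $n^3\eps^{-2+o(1)}$ as long as $\eps=2^{-o(n)}$. However, it is $o(n^3/\eps^2)$ already for some $\eps=2^{-\widetilde O(\sqrt n)}$.
\end{enumerate}
Most of the work goes into the second result. Using the regularity lemma, we show that the part of a cut which sampling cannot estimate is essentially a union of two sets, each of which can be measured in subcubic space.
\end{abstract}

\section{Introduction}

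How many bits does it take to remember the approximate value of every cut? One way to store the cuts is to write down a \emph{sparsifier}, a reweighted subset of the edges in which all cuts are preserved to a $(1\pm\eps)$ factor. A \emph{sketch} is any data structure with the same guarantee. For undirected graphs, sparsifiers with $O(n/\eps^2)$ edges exist \cite{BK96,BSS09}, and general sketches cannot improve on them \cite{ACK16,CKST19}.

We study this question for directed hypergraphs. Here a hyperedge $e$ has a tail $L(e)\subseteq V$ and a head $R(e)\subseteq V$, and it crosses the cut $S\subseteq V$ if $L(e)$ meets $S$ and $R(e)$ meets $V\setminus S$. The \emph{rank} of a hypergraph is the largest value of $|L(e)|+|R(e)|$. We write $B(n,r,\eps)$ for the least number of bits in which the cuts of every unweighted directed hypergraph with $n$ vertices and rank at most $r$ can be sketched. When the rank is unrestricted we write $B(n,\eps)$.

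Soma and Yoshida \cite{SY19} gave sparsifiers with $\widetilde O(n^3/\eps^2)$ hyperedges. Oko, Sakaue, and Tanigawa \cite{OST23} reduced this to $\widetilde O(n^2/\eps^2)$, and Khanna, Putterman, and Sudan \cite{KPS24} to $O(n^2\log n/\eps^2)$. The last bound has since been extended to all submodular hypergraphs \cite{BCC26}. Since a hyperedge takes $2n$ bits, these results give $B(n,\eps)=\widetilde O(n^3/\eps^2)$. In the other direction, Kenneth and Krauthgamer \cite{KK24} proved a lower bound of $\Omega(n^2/\eps)$ bits for sketches and of $\Omega(n^3)$ bits for sparsifiers. The paper \cite{KPS24} then proved
\[
B(n,\eps)\ge n^3/2^{O(\sqrt{\log n})}\qquad\text{for some }\eps=2^{-O(\sqrt{\log n})},
\]
by packing $n$ of the Ruzsa--Szemer\'edi instances of \cite{KKTY21} into one directed hypergraph. It is natural to guess from this that $B(n,\eps)=\Theta(n^3/\eps^2)$ whenever $\eps$ is not exponentially small. We prove this on a wide range of $\eps$, and show that it fails both for large and for very small $\eps$.

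\subsection{Tight Bounds for Sketching Cuts}

Our first theorem gives the dependence on all three parameters.

\begin{theorem}\label{thm:tight}
Fix $C>0$ and $0<\eps_0<1/3$. For all large $n$, all $n^{-C}\le\eps\le\eps_0$, and all integers $r$ with $2C+2<r\le n$,
\[
B(n,\eps)=\Theta\!\left(\frac{n^3}{\eps^2}\right)
\qquad\text{and}\qquad
B(n,r,\eps)=\Theta\!\left(\frac{n^2r\log(2n/r)}{\eps^2}\right).
\]
The implied constants depend only on $C$ and $\eps_0$.
\end{theorem}

The condition on $r$ is necessary. If $r\le 2C+2$ and $\eps=n^{-C}$, then one bit per possible hyperedge is an exact sketch of size $O(n^2/\eps^2)$.

Our contribution here is the lower bound. The upper bound is a short consequence of the lifting in \cite{KPS24} and the code sparsifiers of Basu, Kothari, Meka, and Tudose \cite{BKMT26}, which build on work of Reis and Rothvoss \cite{RR26}.

The closest earlier lower bound is that of Liberty, Mitzenmacher, Thaler, and Ullman \cite{LMTU16} for itemset frequency sketches. Chierichetti et al.\ \cite{CGK26} recently gave a packing proof of a bound of this type and applied it to coverage functions. Inserting the bound of \cite{LMTU16} into the construction of \cite{KPS24} would give the unrestricted-rank lower bound for sufficiently small $\eps$, up to an iterated logarithm of $1/\eps$. Theorem~\ref{thm:tight} has no such loss, accounts for the rank, and covers every constant below $1/3$. Our hard instances use the separate head vertices of \cite{KPS24}, together with selector vertices as in the amplification arguments of \cite{BUV14,LMTU16}.

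\subsection{A Sharp Threshold at Error \texorpdfstring{$1/3$}{1/3}}

There are $2^{\Omega(n^3)}$ directed hypergraphs in which each hyperedge is the only one crossing some cut (Remark~\ref{rem:lower}). Sparsifiers therefore need $\Omega(n^3)$ bits for every $\eps<1$. Sketches turn out to behave differently.

\begin{theorem}\label{thm:threshold}
For every $\theta>0$ there is an $\eps<1/3$ such that $B(n,\eps)\le\theta n^3$ for all large $n$. Consequently, for fixed $\eps\in(0,1)$,
\[
B(n,\eps)=\begin{cases}\Theta(n^3)&\text{if }\eps<1/3,\\ o(n^3)&\text{if }\eps\ge1/3.\end{cases}
\]
\end{theorem}

Error $1/3$ is the point at which one answer can serve two cut values differing by a factor of $2$. Roughly speaking, we write a cut as a union $X\cup Y$. The hyperedges in $X$ are detected by $o(n)$ of the vertices, so there are few possibilities for $X$, and a small sample estimates its weight. The hyperedges in $Y$ are detected by a fixed set of $o(n^3)$ vertex--hyperedge incidences, which we store. The two weights determine the weight of the union up to a factor $2+o(1)$. A further sampling step removes the $o(1)$ and settles the endpoint. Our use of the regularity lemma is inspired by the matching covers of Assadi, Behnezhad, Khanna, and Li \cite{ABKL23}.

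\subsection{Sketching with Very Small Error}

Finally, we let $1/\eps$ grow faster than any polynomial.

\begin{theorem}\label{thm:tiny}
There is a constant $c>0$ such that the following holds for large $n$ and $2^{-cn}\le\eps\le1/4$. With $t=\log(1/\eps)$ and $k=t/\log(n/t)$,
\[
n^3\eps^{-2}\,2^{-O(k+1)}\ \le\ B(n,\eps)\ \le\ \min\left\{O(n^3\eps^{-2}),\ n^{O(1)}\eps^{-2}\,2^{-\Omega(k^2/n)}\right\}.
\]
\end{theorem}

Thus, for $\eps\to0$ in this range, $B(n,\eps)=n^3\eps^{-2+o(1)}$ if and only if $t=o(n)$. Also, $B(n,\eps)=o(n^3/\eps^2)$ once $t$ exceeds a large multiple of $\sqrt n\log^{3/2}n$, so Theorem~\ref{thm:tight} cannot extend to all subexponential $1/\eps$.

We do not determine the exact loss for superpolynomial $1/\eps$, nor the rate of decay in the $o(n^3)$ bound. All our results concern space, and we make no claim about running time.

\subsection{Overview}

Section~\ref{sec:prelim} contains definitions, the results we quote, and the upper bounds of Theorem~\ref{thm:tight}. The matching lower bounds are in Section~\ref{sec:lower}. We prove Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold} and Theorem~\ref{thm:tiny} in Section~\ref{sec:tiny}.

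\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $\ee$ is Euler's number, and $h$ is the binary entropy function. For $\gamma\le1/2$, a set of size $M$ has at most $2^{h(\gamma)M}$ subsets of size at most $\gamma M$.

\begin{definition}
A \textbf{directed hypergraph} $H$ on a set $V$ of $n$ vertices is a set of distinct hyperedges $e=(L(e),R(e))$, where $L(e),R(e)\subseteq V$ are nonempty and may overlap. Each hyperedge has a weight $w_e>0$, equal to $1$ if $H$ is unweighted. We write $w(Z)$ for the total weight of a set $Z$ of hyperedges. We identify $e$ with the rectangle $L(e)\times R(e)$, so that $e$ \emph{contains} certain pairs $p\in V\times V$.
\end{definition}

\begin{definition}
A \textbf{query} is a rectangle $Q=S\times T$ with $S,T\subseteq V$. We write $N_H(Q)$ for the set of hyperedges meeting $Q$, and call $f_H(Q)=w(N_H(Q))$ the value of $Q$. The \textbf{cut} $S$ is the query $S\times(V\setminus S)$. The \textbf{degree} of a pair $p$ is $d(p)=f_H(\{p\})$. A query is \textbf{$\gamma$-small} if $|S|,|T|\le\gamma n$.
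\end{definition}

There are at most $4^n$ queries, and at most $\ee^{2h(\gamma)n}$ of them are $\gamma$-small when $\gamma\le1/2$. Note that $d(p)\le f_H(Q)$ for all $p\in Q$.

\begin{definition}
A \textbf{$(1\pm\eps)$ cut-sketching scheme} assigns a bit string to each hypergraph $H$, so that the value of any cut $S$ can be recovered to within a factor $1\pm\eps$ from this string and $S$.
\end{definition}

\begin{remark}\label{rem:ratio}
An assignment of strings is such a scheme if and only if any $H,H'$ with the same string satisfy $f_H(Q)\le\frac{1+\eps}{1-\eps}f_{H'}(Q)$ for all cuts $Q$. For the ``if'' direction, answer with $1+\eps$ times the least value consistent with the string.
\end{remark}

Our lower bounds use only cuts, while our sketches answer all queries. The three theorems therefore also hold for spectral sketches, because for every $x\in\mathbb R^V$,
\[
\sum_e w_e\max_{u\in L(e),\,v\in R(e)}(x_u-x_v)_+^2=2\iint_{s>t}f_H\big(\{u:x_u\ge s\}\times\{v:x_v\le t\}\big)\,ds\,dt .
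\]

We will use four known results. The second is the usual consequence of the regularity lemma, obtained by discarding the edges in irregular pairs, in sparse pairs, and at exceptional vertices.

\begin{theorem}[{\cite[Theorem 9.22]{OD14}}]\label{thm:hyper}
A real polynomial $g$ of degree at most $k$ in independent uniform signs satisfies $\E|g|\ge \ee^{-k}(\E g^2)^{1/2}$.
\end{theorem}

\begin{theorem}[\cite{Sze78}]\label{thm:reg}
For every $\rho>0$ there is a $t$ with the following property. In any bipartite graph with $M$ vertices on each side, one can partition each side into at most $t$ parts and discard at most $\rho M^2$ edges, so that whenever two parts $U_i,E_j$ are joined by an undiscarded edge, every subset of $U_i$ of size at least $\rho|U_i|$ is adjacent to all but at most $\rho|E_j|$ vertices of $E_j$.
\end{theorem}

\begin{theorem}[\cite{BCWZ99}]\label{thm:or}
For every integer $0\le d\le n$, some real polynomial of degree at most $d$ is within $O(2^{-\Omega(d^2/n)})$ of the OR function at every point of $\{0,1\}^n$.
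\end{theorem}

\begin{theorem}[\cite{BKMT26}]\label{thm:code}
Let $a_1,\dots,a_m\in\F_2^d$, let $w\in\mathbb R_{\ge0}^m$, and let $0<\eps<1$. There is a $\widehat w\in\mathbb R_{\ge0}^m$ with $O(d/\eps^2)$ nonzero entries such that, for all $y\in\F_2^d$,
\[
\sum_i\widehat w_i\one[\langle a_i,y\rangle=1]\in(1\pm\eps)\sum_iw_i\one[\langle a_i,y\rangle=1].
\]
\end{theorem}

\begin{corollary}\label{cor:sparse}
Let $H$ be unweighted and $0<\eps\le1/2$. There is a reweighted sub-hypergraph $\widehat H$ with $O(n^2/\eps^2)$ hyperedges such that $f_{\widehat H}(Q)\in(1\pm\eps)f_H(Q)$ for all queries $Q$. Each of its weights can be written with $O(\log(n/\eps))$ bits.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:code} with error $\eps/4$ to the indicator vectors $a_e\in\F_2^{V\times V}$ of the hyperedges. If $y$ is uniform among the vectors supported on $Q$, then $\langle a_e,y\rangle=1$ with probability $\frac12\one[e\in N_H(Q)]$. Averaging over $y$ shows that all queries are preserved to within $1\pm\eps/4$. In particular, no weight exceeds $2\cdot4^n$. Nonzero values of $f_H$ are at least $1$, so we can afford to delete the weights below $\eps4^{-n-1}$ and round the others down to powers of $1+\eps/4$.
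\end{proof}

A hyperedge takes $2n$ bits, or $O(r\log(2n/r))$ bits if the rank is at most $r\le n$. Writing down $\widehat H$ thus proves the upper bounds of Theorem~\ref{thm:tight} and the first upper bound of Theorem~\ref{thm:tiny}.

\section{Space Lower Bounds Below Error \texorpdfstring{$1/3$}{1/3}}\label{sec:lower}

In this section we prove the lower bounds of Theorem~\ref{thm:tight}. All the hard instances have the following form.

\begin{definition}\label{def:hard}
Let $b=\lfloor n/4\rfloor$. Fix disjoint sets of vertices $\{u_1,\dots,u_b\}$, $\{v_1,\dots,v_b\}$, $Z_1$, and $Z_2$, each of size $b$. Let $\cX=(\cX_{ij})_{i,j\in[b]}$, where each $\cX_{ij}$ is a family of $s$ distinct subsets of $Z_1\cup Z_2$. The hypergraph $H_\cX$ has the hyperedges
\[
(\{u_i\}\cup X,\ \{v_j\}),\qquad i,j\in[b],\ X\in\cX_{ij}.
\]
For $Y\subseteq Z_1\cup Z_2$, let $g_{ij}(Y)$ be the number of members of $\cX_{ij}$ that meet $Y$.
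\end{definition}

For $I\subseteq[b]$ and $j\in[b]$, the cut $\{u_i:i\in I\}\cup Y\cup\{v_{j'}:j'\ne j\}$ has value
\begin{equation}\label{eq:cut}
s|I|+\sum_{i\notin I}g_{ij}(Y).
\end{equation}
We begin with constant error, where $s=1$ is enough.

\begin{lemma}\label{lem:const}
Fix $0<\eps_0<1/3$. For large $n$ and $3\le r\le n$, we have $B(n,r,\eps_0)=\Omega(n^2r\log(2n/r))$.
\end{lemma}

\begin{proof}
Write $\frac{1+\eps_0}{1-\eps_0}=2-\delta$, where $0<\delta<1$. Set
\[
q_0=\lceil2^{2/\delta}\rceil,\qquad \ell=\min\{r-2,\lfloor b/q_0\rfloor\},\qquad q=\lfloor b/\ell\rfloor\ge q_0 .
\]
Fix $\ell$ disjoint blocks of size $q$ in $Z_2$. Let $\cX_{ij}$ consist of one set $X_{ij}$, which has one vertex from each block. The instances then correspond to the words of length $D=b^2\ell$ over an alphabet of size $q$.

Suppose that $H_\cX$ and $H_{\cX'}$ have the same sketch. For $j\in[b]$ and $z\in Z_2$, let $I=\{i:z\in X_{ij}\}$ and $I'=\{i:z\in X'_{ij}\}$. With this $I$ and $Y=\{z\}$, the value \eqref{eq:cut} is $|I|$ in $H_\cX$ and $|I\cup I'|$ in $H_{\cX'}$. Hence $|I|+|I'|-|I\cap I'|\le(2-\delta)|I|$. Summing over $j$ and $z$ shows that the two words agree in at least $\delta D$ positions.

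One sketch therefore serves at most $2^Dq^{(1-\delta)D}\le q^{(1-\delta/2)D}$ of the $q^D$ words, and $B(n,r,\eps_0)\ge\frac\delta2b^2\ell\log q$. If $\ell=r-2$, then $\ell\ge r/3$ and $\log q=\Omega(\log(2n/r))$. Otherwise $\ell=\Omega(n)$, while $r\log(2n/r)=O(n)$. The lemma follows in both cases.
\end{proof}

For smaller error we place about $1/\eps^2$ sets in each $\cX_{ij}$. Each set has an \emph{address} in $Z_1$ and a \emph{payload} in $Z_2$. The addresses prevent changes to different sets from cancelling.

\begin{lemma}\label{lem:small}
Let $1\le k\le b$, $0\le\ell\le b/2$, and $1\le s\le\binom bk$ be integers with $s\le10^{-7}30^{-k}\eps^{-2}$. Then
\[
B(n,k+\ell+2,\eps)\ \ge\ \frac{b^2s}{4}\left(\log\left\lfloor\frac1s\binom bk\right\rfloor+\frac\ell4\log\left\lfloor\frac b\ell\right\rfloor\right),
\]
where the last term is $0$ if $\ell=0$.
\end{lemma}

\begin{proof}
For $q\ge2$, a Hamming ball of radius $D/8$ in $[q]^D$ has at most $2^{h(1/8)D}q^{D/8}\le q^{3D/4}$ points. So there is a code in $[q]^D$ with at least $q^{D/4}$ words and distance at least $D/8$. We use such a code twice.

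First we choose the payloads. If $\ell\ge1$, a code over $\ell$ disjoint blocks of $Z_2$ gives a family $\cP$ of at least $\lfloor b/\ell\rfloor^{\ell/4}$ sets of size $\ell$, with $|P\triangle P'|\ge\ell/4$ for distinct $P,P'\in\cP$. Let $Y_2$ contain each vertex of $Z_2$ independently with probability $1/(2\ell)$. Then $Y_2$ misses any given $P$ with probability at least $1/2$. For $P\ne P'$, it meets exactly one of $P,P'$ with probability at least
\[
\frac\ell4\cdot\frac1{2\ell}\left(1-\frac1{2\ell}\right)^{2\ell-1}\ge\frac1{24}.
\]
If $\ell=0$, take $\cP=\{\emptyset\}$ and $Y_2=\emptyset$.

Next, fix $s$ disjoint groups of $k$-subsets of $Z_1$, each with $\lfloor\binom bk/s\rfloor$ members. For each group, $\cX_{ij}$ contains one set $A\cup P$, with $A$ in that group and $P\in\cP$. An instance is now a word of length $b^2s$ over an alphabet of size $q=\lfloor\binom bk/s\rfloor\cdot|\cP|$. We may assume $q\ge2$. It suffices to show that words $\cX,\cX'$ at distance at least $b^2s/8$ have different sketches.

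Suppose their sketches agree. The values \eqref{eq:cut} are at most $bs$, so they differ by at most $2\eps bs$ between the two instances. Choosing $I$ according to the signs of the differences, once for each sign, gives
\begin{equation}\label{eq:close}
\sum_i|g_{ij}(Y)-g'_{ij}(Y)|\le4\eps bs\qquad\text{for all }j\text{ and }Y.
\end{equation}
Let $Y=Y_1\cup Y_2$, where $Y_1$ is an independent uniform subset of $Z_1$. Fix $i,j$, and let $d_{ij}$ be the number of groups in which $\cX_{ij}$ and $\cX'_{ij}$ make different choices. Given $Y_2$, we can write
\[
g_{ij}(Y)-g'_{ij}(Y)=\sum_{A\subseteq Z_1,\ |A|=k}c_A\one[A\cap Y_1=\emptyset],\qquad c_A\in\{0,1,-1\}.
\]
Let $\nu\le2s$ be the number of nonzero $c_A$. A group with two different addresses gives a nonzero coefficient with probability at least $1/2$. A group with the same address and two different payloads gives one with probability at least $1/24$. Hence $\E\nu\ge d_{ij}/24$.

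As a function of the signs encoding $Y_1$, the displayed difference has degree at most $k$, and its Fourier coefficient at a $k$-set $A$ is $\pm2^{-k}c_A$. By Parseval's identity and Theorem~\ref{thm:hyper},
\[
\E_{Y_1}|g_{ij}(Y)-g'_{ij}(Y)|\ge(2\ee)^{-k}\sqrt\nu\ge(2\ee)^{-k}\frac{\nu}{\sqrt{2s}}.
\]
Average over $Y_2$, sum over $i,j$, and compare with \eqref{eq:close}. This gives
\[
4\eps b^2s\ge\frac{(2\ee)^{-k}\,b^2s}{192\sqrt{2s}},
\]
which contradicts $s\le10^{-7}30^{-k}\eps^{-2}$, as $(2\ee)^2<30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Only the lower bounds remain. Put $k=\lfloor2C\rfloor+1$, so that $r\ge k+2$, and let $s=\lfloor10^{-7}30^{-k}\eps^{-2}\rfloor$. If $s=0$, then $\eps$ is bounded below by a constant, and Lemma~\ref{lem:const} applies.

Otherwise apply Lemma~\ref{lem:small} with $\ell=\min\{r-k-2,\lfloor b/2\rfloor\}$. Since $\binom bk/s=\Omega(n^{k-2C})$, the first term in its parentheses is $\Omega(\log n)$. This suffices when $r\le2(k+2)$. For larger $r$ we have $\ell=\Theta(r)$, and the second term is $\Omega(r\log(2n/r))$. Taking $r=n$ gives the bound on $B(n,\eps)$.
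\end{proof}

\begin{remark}\label{rem:lower}
When $s=1$, taking $I=\{i\}$ and $Y=\emptyset$ in \eqref{eq:cut} isolates a single hyperedge. A sparsifier with any error $\eps<1$ must then keep all of $H_\cX$, and so needs $\Omega(n^3)$ bits in the worst case.
\end{remark}

\section{Subcubic Sketches at Error \texorpdfstring{$1/3$}{1/3}}\label{sec:threshold}

In this section we prove Theorem~\ref{thm:threshold}. We first establish the decomposition described in the introduction. We then turn it into a sketch with ratio close to $2$, and finally push the ratio below $2$. Throughout, $n$ is large in terms of the constants.

\subsection{Decomposing a Query}

We start with bipartite graphs, which model the queries $S\times\{v\}$. Below, $N_G(S)$ is the neighborhood of $S$ in the graph $G$.

\begin{lemma}\label{lem:star}
Fix $K\ge1$ and $0<\zeta<1$. Let $G$ be a bipartite graph between a set $V$ of size $n$ and a finite set $E$ with positive weights $w$. Then $G$ has a subgraph $G^\circ$ with at most $\zeta n^2$ edges and the following property. Whenever $S\subseteq V$ and $\tau>0$ satisfy $w(N_G(S))\le Kn\tau$, there is an $S_0\subseteq S$ with $|S_0|\le\zeta n$ such that all but at most $\zeta n$ of the elements of $N_G(S)$ of weight at least $\tau$ lie in $N_G(S_0)\cup N_{G^\circ}(S)$.
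\end{lemma}

\begin{proof}
For $u\in V$ let $d(u)=w(N_G(u))$. Put in $G^\circ$ the edges from $u$ to its $\lfloor\zeta n/2\rfloor$ heaviest neighbors, or to all its neighbors if it has fewer.

Let $G_1$ consist of the edges $ue$ with $w_e\ge d(u)/(Kn)$. Call a subset of $V$ \emph{tight} if it has at most $2K^2n/\zeta$ neighbors in $G_1$. Start with $U=\emptyset$. As long as some tight set has more than $\zeta n/2$ vertices outside $U$, add that set to $U$. There are at most $2/\zeta$ steps, so $U$ and $N_{G_1}(U)$ both have size at most $M=\lceil4K^2n/\zeta^2\rceil$.

Pad these two sets to size $M$ with isolated vertices. Apply Theorem~\ref{thm:reg} to the part of $G_1$ between them, with a constant $\rho$ such that $\rho M^2\le\zeta n^2/4$. Note that then $\rho M\le\zeta n/4$. Add the discarded edges to $G^\circ$. It now has at most $\zeta n^2$ edges.

Given $S$ and $\tau$, let $S'=\{u\in S:d(u)>\zeta n\tau/2\}$. A vertex of $S\setminus S'$ has at most $\zeta n/2$ neighbors of weight at least $\tau$, and its edges to them are all in $G^\circ$. Now let $u\in S'$. As $d(u)\le Kn\tau$, each neighbor of $u$ of weight at least $\tau$ is a neighbor in $G_1$. Moreover, each neighbor of $u$ in $G_1$ has weight at least $\zeta\tau/(2K)$. It follows that $S'$ is tight, and so $|S'\setminus U|\le\zeta n/2$.

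Let $S_0$ consist of $S'\setminus U$ and of $\min\{|S'\cap U_i|,\lceil\rho|U_i|\rceil\}$ vertices from each $S'\cap U_i$. Then $|S_0|\le\zeta n/2+\rho M+t\le\zeta n$.

Suppose that $e\in N_G(S)$ has weight at least $\tau$ and lies outside $N_G(S_0)\cup N_{G^\circ}(S)$. Then $e$ belongs to some part $E_j$, and an undiscarded edge joins it to a vertex of $(S'\cap U_i)\setminus S_0$ for some $i$. For this $i$ we have $|S_0\cap U_i|\ge\rho|U_i|$, so $N_G(S_0)$ misses at most $\rho|E_j|$ elements of $E_j$. Summing over the parts, there are at most $\rho M\le\zeta n$ such elements $e$.
\end{proof}

\begin{definition}
A \textbf{skeleton} of a directed hypergraph is a choice of possibly empty subsets $L^\circ(e)\subseteq L(e)$ and $R^\circ(e)\subseteq R(e)$ for each hyperedge. Its size is $\sum_e(|L^\circ(e)|+|R^\circ(e)|)$. We write $Y(Q)$ for the set of hyperedges $e$ such that $L^\circ(e)\times R^\circ(e)$ meets $Q$, so that $Y(Q)\subseteq N(Q)$. To \emph{record} a pair $(u,v)\in e$ in $e$ is to add $u$ to $L^\circ(e)$ and $v$ to $R^\circ(e)$.
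\end{definition}

Next we extend Lemma~\ref{lem:star} to all queries. We cannot apply it to every column of $S\times T$, since the errors would add up. The point of the proof is that only a constant number of rows and columns need it.

\begin{lemma}\label{lem:skeleton}
Fix $K\ge1$ and $0<\gamma<1$. Every weighted directed hypergraph on $n$ vertices has a skeleton of size at most $\gamma n^3$ with the following property. For each query $Q$ of value $F>0$ there is a $\gamma$-small query $Q_0\subseteq Q$ such that all but at most $\gamma n$ of the hyperedges in $N(Q)$ of weight at least $F/(Kn)$ lie in $N(Q_0)\cup Y(Q)$.
\end{lemma}

\begin{proof}
Define the constants
\[
D=\frac{6K}\gamma,\qquad\beta=\frac\gamma6,\qquad\xi=\frac{\beta\gamma}{6K},\qquad J=\frac{3KD}{\beta\xi},\qquad\zeta=\frac\gamma{12J}.
\]
Say that a pair $p$ is \emph{sensitive} to $e$ if $p\in e$ and $w_e\ge d(p)/(Kn)$. Each pair is sensitive to at most $Kn$ hyperedges. Call $e$ \emph{crowded} if more than $Dn$ pairs are sensitive to it. Then at most $Kn^2/D$ hyperedges are crowded. We build the skeleton in three steps, each adding at most $\gamma n^3/3$ to its size.
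\begin{enumerate}
\item Include every crowded hyperedge in full.
\item Record each pair in the $\lfloor\beta n\rfloor$ heaviest uncrowded hyperedges containing it, or in all of them if there are fewer.
\item For each $v\in V$, let $G_v$ be the bipartite graph joining $u$ to $e$ when $(u,v)\in e$. Apply Lemma~\ref{lem:star} with $K$ and $\zeta$, and record $(u,v)$ in $e$ for each edge $ue$ of $G_v^\circ$. Do the same with heads and tails exchanged.
\end{enumerate}

Fix $Q=S\times T$ and put $\tau=F/(Kn)$. The crowded members of $N(Q)$ lie in $Y(Q)$. Let $\Lambda$ be the set of uncrowded members of $N(Q)$ of weight at least $\tau$, so that $|\Lambda|\le Kn$. If $e\in\Lambda$, then every $p\in e\cap Q$ is sensitive to $e$, because $d(p)\le F$. Therefore
\begin{equation}\label{eq:area}
|L(e)\cap S|\cdot|R(e)\cap T|\le Dn\qquad\text{for all }e\in\Lambda.
\end{equation}
Call $p\in Q$ \emph{busy} if it lies in more than $\beta n$ members of $\Lambda$. If $p\in Q$ is not busy, then Step 2 records it in every member of $\Lambda$ containing it. So it remains to treat the members of $\Lambda$ that contain a busy pair.

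Call $e\in\Lambda$ \emph{tall} if $|L(e)\cap S|>\xi n$, \emph{wide} if $|R(e)\cap T|>\xi n$, and \emph{compact} if it is neither. A busy pair lies in more than $\beta n/3$ hyperedges of one of these kinds.
\begin{itemize}
\item Let $T_*$ be the set of vertices of $T$ in the heads of more than $\beta n/3$ tall hyperedges. By \eqref{eq:area}, a tall hyperedge has at most $D/\xi$ head vertices in $T$. Hence $|T_*|\le Kn(D/\xi)/(\beta n/3)=J$.
\item Define $S_*\subseteq S$ in the same way from the tails of the wide hyperedges. Then $|S_*|\le J$.
\item Let $S_1$ be the set of vertices of $S$ in the tails of more than $\beta n/3$ compact hyperedges, and define $T_1\subseteq T$ from their heads. Each has size at most $Kn\cdot\xi n/(\beta n/3)=\gamma n/2$.
\end{itemize}
Every busy pair lies in $(S\times T_*)\cup(S_*\times T)\cup(S_1\times T_1)$.

For $v\in T_*$ we have $w(N_{G_v}(S))\le F=Kn\tau$, so Lemma~\ref{lem:star} provides a set $S_v\subseteq S$. Likewise, each $u\in S_*$ gives a set $T_u\subseteq T$. Let
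\[
Q_0=\Big(S_1\cup S_*\cup\bigcup_{v\in T_*}S_v\Big)\times\Big(T_1\cup T_*\cup\bigcup_{u\in S_*}T_u\Big).
\]
Each side has size at most $\gamma n/2+J+J\zeta n\le\gamma n$. Hyperedges meeting $S_1\times T_1$ lie in $N(Q_0)$. For each $v\in T_*$, all but at most $\zeta n$ of the members of $\Lambda$ meeting $S\times\{v\}$ lie in $N(Q_0)\cup Y(Q)$, and similarly for each $u\in S_*$. This leaves at most $2J\zeta n\le\gamma n$ exceptions.
\end{proof}

\subsection{A Sketch with Ratio Close to Two}

The next lemma builds the main part of the sketch. It also describes the only way in which two hypergraphs sharing this part can differ by a factor of nearly $2$. In one of them the two sets of the decomposition are almost disjoint, and in the other they almost coincide.

\begin{lemma}\label{lem:summary}
Fix $0<\delta\le1/100$ and $\theta>0$, and then fix any sufficiently small $\gamma>0$. To each unweighted $H$ one can assign a sparsifier $\widehat H$ with error $\delta$ as in Corollary~\ref{cor:sparse}, with hyperedges numbered $1,\dots,m$, and a \textbf{summary} of at most $\theta n^3$ bits, so that the following holds.

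The summary determines $m$, the weights $w_1,\dots,w_m$, and a skeleton of $\widehat H$. Suppose that $H$ and $H'$ have the same summary. Write $N,f$ and $N',f'$ for the functions of $\widehat H$ and $\widehat H'$, viewing sets of hyperedges as subsets of $[m]$. Let $Q$ be a query with $F=f(Q)>0$.
\begin{enumerate}
\item[(a)] If $Q$ is $\gamma$-small, then $f'(Q)\ge(1-2\delta)F$.
\item[(b)] If $2f'(Q)\le(1+3\delta)F$, then there is a $\gamma$-small $Q_0\subseteq Q$ such that, with $X=N(Q_0)$, $X'=N'(Q_0)$, and $Y=Y(Q)$, each of the sets
\[
N(Q)\setminus(X\cup Y),\qquad X\cap Y,\qquad X'\triangle Y
\]
has weight at most $12\delta F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integer $A=A(\delta)$ such that $m\le An^2$ always holds. Choose $q,\eta\in(0,1/6)$ with $6qA+2Ah(3\eta)\le\theta/2$. Put $K=6/(q\delta^2)$, and require that $\gamma\le\delta\eta$ and $2h(\gamma)\le q\delta^2\eta/6$. The summary has three parts.
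\begin{enumerate}
\item The number $m$ and the weights. These take $o(n^3)$ bits.
\item The skeleton of Lemma~\ref{lem:skeleton} for $K$ and $\gamma$, enlarged by recording each pair in the $\lfloor\eta n\rfloor$ heaviest hyperedges containing it (in all of them if there are fewer). This is a subset of size at most $3\eta n^3$ of a fixed set of size $2An^3$, so it takes at most $2Ah(3\eta)n^3+1$ bits.
\item A sample $\cR\subseteq[m]$ of size at most $2qAn^2$, with the full head and tail of each member. This takes at most $3n$ bits per member.
\end{enumerate}
The total is at most $\theta n^3$ bits.

To choose $\cR$, include each hyperedge independently with probability $q$. For any $Z\subseteq[m]$ and $\kappa>0$, Bernstein's inequality shows that
\begin{equation}\label{eq:sample}
\left|\frac{w(Z\cap\cR)}q-w(Z)\right|\le\delta\max\Big\{w(Z),\ \kappa n\max_{e\in Z}w_e\Big\}
\end{equation}
fails with probability at most $2\exp(-q\delta^2\kappa n/3)$. A \emph{slice} of a query $Q$ is the set of hyperedges in $N(Q)$ whose weights lie in a given interval. Each query has at most $(m+1)^2$ slices. By the choice of $K$ and $\gamma$, with probability $1-o(1)$ the bound \eqref{eq:sample} holds with $\kappa=K$ for all slices of all queries, and with $\kappa=\eta$ for all slices of $\gamma$-small queries. The size bound on $\cR$ holds with probability at least $1/2$. We fix a sample with all these properties.

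Now let $H,H'$ have the same summary. In both (a) and (b) we may assume $f'(Q)\le F$. Call $e$ \emph{light} if $w_e<F/(Kn)$ and \emph{heavy} if $w_e>F/(\eta n)$. We make two observations.

First, in either sparsifier, a pair of $Q$ lies in fewer than $\eta n$ heavy hyperedges, and so it is recorded in all of them. Hence for every query $Q_0\subseteq Q$, the sets $N(Q_0)$, $Y(Q_0)$, and $N'(Q_0)$ have the same heavy members.

Second, corresponding slices in $\widehat H$ and $\widehat H'$ have the same intersection with $\cR$. Let $a$ and $a'$ be the weights of the light parts of $N(Q)$ and $N'(Q)$. Then \eqref{eq:sample} with $\kappa=K$ gives $|a-a'|\le2\delta F$. Similarly, for a $\gamma$-small $Q_0\subseteq Q$, corresponding slices without heavy members differ in weight by at most $2\delta F$. Together with the first observation, this proves (a).

For (b), take $Q_0$ from Lemma~\ref{lem:skeleton} applied to $\widehat H$. Write $w_+(Z)$ for the weight of the members of $Z$ that are not light. The observations give $|w_+(X)-w_+(X')|\le2\delta F$. The exceptions in Lemma~\ref{lem:skeleton} that remain outside $Y$ are not heavy, so they weigh at most $\gamma F/\eta\le\delta F$ in total. Since also $X'\cup Y\subseteq N'(Q)$, we obtain
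\begin{align*}
F&\le a+w_+(X)+w_+(Y)-w_+(X\cap Y)+\delta F,\\
2f'(Q)&\ge2a'+w_+(X')+w_+(Y)+w_+(X'\triangle Y).
\end{align*}
Subtracting, and using $2f'(Q)-F\le3\delta F$, yields
\[
a+w_+(X\cap Y)+w_+(X'\triangle Y)\le10\delta F.
\]
The three sets in (b) have weights at most $a+\delta F$, $a+w_+(X\cap Y)$, and $a'+w_+(X'\triangle Y)$, respectively. Each of these is at most $12\delta F$.
\end{proof}

\subsection{Pushing the Ratio Below Two}

It remains to tell the two situations in Lemma~\ref{lem:summary}(b) apart. We do this with a second sample, whose rates come from a peeling procedure in the spirit of edge strengths \cite{BK96}. This sample is too small to estimate the weight of $X\cap Y$ for all queries. However, it only has to distinguish ``almost none of $X$'' from ``almost all of $X'$'', and the failure probability for that task improves as $\delta\to0$.

\begin{theorem}\label{thm:two}
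For every $0<\theta<1$ there is a $\delta>0$ such that, for large $n$, one can assign at most $\theta n^3$ bits to each unweighted directed hypergraph so that any $H,H'$ with the same string satisfy $f_H(Q)\le(2-\delta)f_{H'}(Q)$ for all queries $Q$.
\end{theorem}

\begin{proof}
We choose the constants in the following order.
\begin{enumerate}
\item Let $\gamma_0<1/2$ be small enough for Lemma~\ref{lem:summary} with error $1/100$ and space $\theta n^3/3$.
\item Let $\lambda=\theta\gamma_0/100$.
\item Let $0<\delta\le1/200$ satisfy $(384\,\ee\,\delta)^{\lambda/32}\le1/17$.
\item Let $\gamma\le\gamma_0/2$ satisfy $2h(\gamma)\le\lambda/128$ and be small enough for Lemma~\ref{lem:summary} with error $\delta$ and space $\theta n^3/3$.
\end{enumerate}
The string contains the two summaries just specified, which we call \emph{coarse} and \emph{fine}, and a third part described next. The symbols $w,N,f,Y$ refer to the sparsifier and skeleton of the fine summary. Nonzero values of $f$ lie in $[1/2,2\cdot4^n]$. We call the $2n+3$ powers of two in this interval \emph{scales}.

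\medskip\noindent\emph{Peeling.}
Initially all pairs are alive. As long as some query contains more than $\gamma_0n/2$ live pairs, select such a query of least value and kill all its pairs. There are at most $2n/\gamma_0$ rounds, and the selected values are nondecreasing. For a hyperedge $e$, let $\phi_e$ be the value of the first selected query that meets $e$, rounded up to a scale. If there is no such query, let $\phi_e=\infty$. Each round contributes at most $1$ to $\sum_ew_e/\phi_e$, so this sum is at most $2n/\gamma_0$.

For a scale $\Phi$, let $E_\Phi=\{e:\phi_e\le\Phi\}$. Then:
\begin{quote}
$(*)$ Every query $Q$ with $f(Q)\le\Phi$ contains a set of at most $\gamma_0n/2$ pairs that meets every hyperedge of $N(Q)\setminus E_\Phi$.
\end{quote}
Indeed, take the pairs of $Q$ that are alive after all rounds of value at most $\Phi$. If there were more than $\gamma_0n/2$ of them, there would be another such round. Any hyperedge containing a pair killed by then belongs to $E_\Phi$.

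\medskip\noindent\emph{Sampling.}
Independently for each scale $\Phi$ and each $e\in E_\Phi$, let $\pi_\Phi(e)$ be a Poisson variable with mean $\lambda nw_e/\Phi$. Put $\pi_\Phi(e)=0$ for $e\notin E_\Phi$, and $\pi_\Phi(Z)=\sum_{e\in Z}\pi_\Phi(e)$. The sum of all these variables has mean at most $2\lambda n\sum_ew_e/\phi_e\le4\lambda n^2/\gamma_0$. So it is at most $8\lambda n^2/\gamma_0$ with probability at least $1/2$. We claim that, with probability $1-o(1)$, the following hold at every scale.
\begin{enumerate}
\item[(i)] If $Q_0$ is $\gamma$-small and $w(N(Q_0)\cap E_\Phi)\ge\Phi/8$, then $\pi_\Phi(N(Q_0))>\lambda n/16$.
\item[(ii)] If $Z$ is $N(Q_0)\cap Y(Q)$ or $N(Q_0)\setminus Y(Q)$ for some queries $Q_0,Q$, and $w(Z)\le12\delta\Phi$, then $\pi_\Phi(Z)\le\lambda n/32$.
\end{enumerate}
A Poisson variable with mean $\mu$ is at most $\mu/2$ with probability at most $\ee^{-\mu/8}$. So each instance of (i) fails with probability at most $\ee^{-\lambda n/64}$, and there are at most $\ee^{\lambda n/128}$ instances per scale. The same variable exceeds $x\ge\mu$ with probability at most $(\ee\mu/x)^x$. So each instance of (ii) fails with probability at most $(384\,\ee\,\delta)^{\lambda n/32}\le17^{-n}$, and there are at most $2\cdot16^n$ instances per scale. This proves the claim.

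Fix an outcome satisfying (i), (ii), and the size bound. The third part of the string lists all the $\phi_e$. It also lists each pair $(\Phi,e)$ with multiplicity $\pi_\Phi(e)$, together with the full head and tail of $e$. This takes at most $o(n^3)+3n\cdot8\lambda n^2/\gamma_0\le\theta n^3/3$ bits.

\medskip\noindent\emph{Correctness.}
Suppose that $H,H'$ have the same string and that $f_H(Q)>(2-\delta)f_{H'}(Q)$. The two hypergraphs share $w$, the skeleton, the sets $E_\Phi$, and the functions $\pi_\Phi$. We have $F=f(Q)>0$ and
\[
2f'(Q)\le\frac{1+\delta}{(1-\delta)(1-\delta/2)}\,F\le(1+3\delta)F.
\]
Let $Q_0,X,X',Y$ be given by Lemma~\ref{lem:summary}(b), and let $\Phi$ be the scale with $F\le\Phi<2F$.

Let $Q_1\subseteq Q$ be the smallest rectangle containing $Q_0$ and the pairs given by $(*)$ for $H$. It is $\gamma_0$-small. Lemma~\ref{lem:summary}(a) for the coarse summary gives
\[
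f_H(Q_1)\le\frac{1.01}{0.99\cdot0.98}\,f_{H'}(Q_1)\le1.05\,f_{H'}(Q_1).
\]
Passing to the fine sparsifiers, $f(Q_1)\le1.1f'(Q_1)\le1.1f'(Q)\le0.6F$.

The set $W=N(Q)\setminus N(Q_1)$ therefore has weight at least $0.4F$. It is contained in $E_\Phi$ by $(*)$, and it is disjoint from $X$. By Lemma~\ref{lem:summary}(b), both $W\setminus Y$ and $Y\setminus X'$ have weight at most $12\delta F$. Hence
\[
w(X'\cap E_\Phi)\ge(0.4-24\delta)F\ge F/4\ge\Phi/8 ,
\]
and (i) for $H'$ gives $\pi_\Phi(X')>\lambda n/16$.

On the other hand, the hyperedges with $\pi_\Phi(e)>0$ are stored in full, so each of them lies in $X$ if and only if it lies in $X'$. Applying (ii) once to $H$ and once to $H'$,
\[
\pi_\Phi(X')=\pi_\Phi(X\cap Y)+\pi_\Phi(X'\setminus Y)\le\lambda n/16 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Remark~\ref{rem:ratio}, Theorem~\ref{thm:two} gives a sketching scheme with error $\eps=(1-\delta)/(3-\delta)<1/3$. Since $B(n,\eps)$ is nonincreasing in $\eps$ and $\theta$ is arbitrary, $B(n,\eps)=o(n^3)$ for all $\eps\ge1/3$. The case $\eps<1/3$ follows from Theorem~\ref{thm:tight}.
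\end{proof}

\section{Bounds for Very Small Error}\label{sec:tiny}

In this section we prove Theorem~\ref{thm:tiny}. For the upper bound, we store a low-degree approximation of the cut function, as Thaler, Ullman, and Vadhan do for marginals \cite{TUV12}, and we sample only to estimate the remainder. To make the error multiplicative we group the hyperedges by their least pair degree, a quantity used in \cite{SY19}.

\begin{proof}[Proof of Theorem~\ref{thm:tiny}]
We choose $c$ so that $n/t$ is at least a sufficiently large constant. In particular $k\le t$.

For the lower bound, let $k'=\lceil4k\rceil\le5t$ and $b=\lfloor n/4\rfloor$. Then $b/k'\ge\sqrt{n/t}$, so $\binom b{k'}\ge(n/t)^{2k}=\eps^{-2}$. Let $s=\lfloor10^{-7}30^{-k'}\eps^{-2}\rfloor$. If $s\ge1$, then Lemma~\ref{lem:small}, with addresses of size $k'$ and $\ell=\lfloor b/2\rfloor$, gives $B(n,\eps)=\Omega(n^3s)$. If $s=0$, we use $B(n,\eps)\ge B(n,1/4)=\Omega(n^3)$. In both cases $B(n,\eps)=\Omega(n^330^{-k'}\eps^{-2})$.

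The first upper bound was proved in Section~\ref{sec:prelim}. For the second, apply Theorem~\ref{thm:or} with degree $\lfloor k/8\rfloor$. The error is some $\delta=O(2^{-\Omega(k^2/n)})$, and we may assume $\delta\le1$. View a query as the $2n$ indicator bits of its two sides. Then $\one[e\in N(Q)]$ is a product of two ORs. So for each possible hyperedge $e$ we can fix, independently of $H$, a polynomial $g_e$ of degree at most $k/4$ with
\[
\big|\one[e\in N(Q)]-g_e(Q)\big|\le3\delta\qquad\text{for all }Q.
\]
The functions of this degree form a space of dimension $D\le(8\ee n/k)^{k/4}\le(n/t)^{k/2}=\eps^{-1/2}$.

Assign each hyperedge of $H$ to a pair of least degree among those it contains. Let $E_p$ be the set of hyperedges assigned to $p$, so that $|E_p|\le d(p)$. Put $\eps'=\eps/(2n^2)$. For each $p$ we store $d(p)$ and $|E_p|$. If $E_p\neq\emptyset$ we also store the following.
\begin{enumerate}
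\item The function $\sum_{e\in E_p}g_e$, to uniform error $\eps'|E_p|$. It lies in a ball of radius $4|E_p|$ in a normed space of dimension $D$. By the volume bound for nets, $O(D\log(1/\eps'))$ bits suffice.
\item A sample of $O(1+n\delta^2/\eps'^2)$ hyperedges of $E_p$ that estimates $\sum_{e\in E_p}(\one[e\in N(Q)]-g_e(Q))$ to within $\eps'|E_p|$ for all $Q$. Such a sample exists by Hoeffding's inequality and a union bound over the $4^n$ queries.
\end{enumerate}
Together these determine $|N(Q)\cap E_p|$ to within $2\eps'd(p)$.

Given a nonempty query $Q$, compute $d_Q=\max_{p\in Q}d(p)$, which is at most $f_H(Q)$. If $d(p)>d_Q$, then no member of $E_p$ meets $Q$. We add up the estimates for the other pairs $p$, with total error at most $2n^2\eps'd_Q\le\eps f_H(Q)$. The sketch has $n^{O(1)}(\eps^{-1/2}+\delta^2\eps^{-2})$ bits. Since $k^2/n\le t$, this is $n^{O(1)}\eps^{-2}2^{-\Omega(k^2/n)}$.
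\end{proof}

\end{document}
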